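\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cHE}{\mathcal{HE}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}

\title[Hyperbolic ends with particles of large angle]{Hyperbolic ends with particles of large angle and their foliations by $K$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Schlenker proved that a hyperbolic end with particles of angles less than $\pi$ has a unique foliation by surfaces of constant Gauss curvature. We prove that this holds for all angles up to $2\pi$, the leaves having the same cone angles as the particles, and that it fails for every angle greater than $2\pi$. The leaves are orthogonal to the particles of angle at most $\pi$, and this bound is also sharp. For particles of arbitrary angles $\theta_i$, and any $\vartheta_i\le\min(\theta_i,2\pi)$, the complement of a compact set has a unique foliation by constant curvature surfaces with cone angles $\vartheta_i$.
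\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed oriented surface with marked points $p_1,\dots,p_n$, and $\theta=(\theta_1,\dots,\theta_n)$ is an $n$-tuple of positive numbers such that
\[
\chi(\Sigma,\theta):=\chi(\Sigma)+\sum_{i=1}^n\Big(\frac{\theta_i}{2\pi}-1\Big)<0 .
\]
Under this condition every conformal class on $\Sigma$ contains a hyperbolic metric with cone angle $\theta_i$ at $p_i$ \cite{Tr}. No upper bound on the $\theta_i$ is assumed unless it is stated. We write $\Sigma_{\mathfrak p}=\Sigma\setminus\{p_1,\dots,p_n\}$.

\subsection{Hyperbolic ends with particles}

Let $h$ be a hyperbolic metric with cone angles $\theta$, and let $\lambda$ be a measured geodesic lamination with compact support in $\Sigma_{\mathfrak p}$. Bending $(\Sigma,h)$ along $\lambda$ and following the outer normal geodesics produces a hyperbolic cone-manifold $M\cong\Sigma\times(0,\infty)$ with a concave pleated boundary $\partial_0M$. The normal ray at $p_i$ is a \emph{particle}, that is, a singular line of angle $\theta_i$. We call $M$ a \emph{hyperbolic end with particles} and write $M\in\cHE_\theta$. When all the $\theta_i$ are less than $\pi$, these are exactly the non-degenerate ends of Chen and Schlenker \cite[Section 3.7]{CS}.

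For $K\in(-1,0)$, a \emph{$K$-surface} is a closed concave surface in $M$ which is smooth away from the particles and has an induced metric of constant curvature $K$ (see Definition \ref{df:body}). This metric has a cone singularity where the surface crosses a particle. If the crossing is orthogonal, the cone angle is that of the particle.

\subsection{Foliations by $K$-surfaces}

Labourie \cite{La} proved that hyperbolic ends without particles are foliated by $K$-surfaces. Chen and Schlenker \cite[Theorem 1.3]{CS} extended this to particles of angles less than $\pi$, with leaves orthogonal to the particles. Our main result extends it to angles up to $2\pi$.

\begin{theorem}\label{tm:main}
Let $\theta\in(0,2\pi]^n$ and $M\in\cHE_\theta$. For each $K\in(-1,0)$, $M$ contains a unique $K$-surface with cone angles $\theta$. These surfaces foliate $M$, with $K$ increasing from $-1$ at $\partial_0M$ to $0$ at infinity. They are orthogonal to every particle of angle at most $\pi$.
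\end{theorem}

Away from the particles the leaves are real analytic and depend continuously on $K$ in the $C^\infty$ topology. Both bounds in Theorem \ref{tm:main} are optimal.

\begin{theorem}\label{tm:sharp}
For every $\theta_0>\pi$ there are a hyperbolic end $M$ with a single particle, of angle $\theta_0$, and a number $K\in(-1,0)$, such that:
\begin{enumerate}
\item no $K$-surface in $M$ is orthogonal to the particle;
\item if $\theta_0>2\pi$, no $K$-surface in $M$ has cone angle $\theta_0$.
\end{enumerate}
\end{theorem}

So beyond $\pi$ one has to give up orthogonality, and prescribe only the cone angle of the induced metric. The Lorentzian foliation theorems of \cite{CS2,CT} also assume angles less than $\pi$. Difficulties with larger angles were observed by Krasnov and Schlenker \cite{KS1} for minimal surfaces, and by Bonsante and Seppi \cite{BS} for convex surfaces in flat spacetimes.

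\subsection{Particles of arbitrary angle}

The upper bound $2\pi$ is needed only for the cone angles of the surfaces. Theorem \ref{tm:main} is deduced from the following statement.

\begin{theorem}\label{tm:general}
Let $\theta$ be arbitrary, let $M\in\cHE_\theta$, and let $0<\vartheta_i\le\min(\theta_i,2\pi)$ for all $i$. For each $K\in(-1,0)$, $M$ contains a unique $K$-surface with cone angles $\vartheta$. These surfaces foliate the complement of a compact subset of $M\cup\partial_0M$, which is $\partial_0M$ when $\vartheta=\theta$.
\end{theorem}

Smith \cite{Sm} solved the asymptotic Plateau problem for $K$-surfaces over general projective structures. His theorem applies to $\Sigma_{\mathfrak p}$, but it does not prescribe how a surface meets a particle. Conical points of constant curvature surfaces in $\R^3$ are studied in \cite{GHM}.

\subsection{Complex projective structures with cone singularities}

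For angles less than $\pi$, every complex projective structure with cone singularities occurs at infinity of an end \cite[Theorem 1.1]{CS}. We do not extend that statement, nor the grafting and de Sitter theorems of \cite{CS}. We do show that every such projective structure, with any angles, has a foliation near infinity. Collars, which are the analogues of ends with a smooth concave boundary, are defined in Section \ref{ssc:ends}.

\begin{theorem}\label{tm:projective}
Let $\sigma$ be a complex projective structure on $\Sigma$ with cone singularities of arbitrary angles $\theta$. There are a collar $M$ with boundary at infinity $\sigma$ and a number $K_0\in(-1,0)$ with the following property. If $0<\vartheta_i\le\min(\theta_i,2\pi)$, then $M$ contains a unique $K$-surface with cone angles $\vartheta$ for each $K\in(K_0,0)$, and these surfaces foliate a neighbourhood of infinity.
\end{theorem}

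\subsection{Outline of the paper}

The proof in \cite{CS} relies on minimal Lagrangian maps between cone surfaces. We use instead Perron's method, in the viscosity form of \cite{Is}; see \cite{TW} for its use with convex hypersurfaces. The foliation theorems of \cite{La,CS} are not used.

Section 2 contains background material. Section 3 studies the tangent cone of a concave surface at a particle. Its main point, and the source of the bound $2\pi$, is that a convex cone of angle less than $\min(\theta_i,2\pi)$ can be enlarged in all directions at once (Lemma \ref{lm:enlarge}). In Section 4 the $K$-surface is obtained as the boundary of the smallest convex set in a suitable class. Section 5 proves uniqueness and the foliation property, using the Gauss--Bonnet formula and a Crofton-type comparison of areas. Section 6 proves Theorem \ref{tm:sharp}.

\section{Background material}

\subsection{Klein charts}

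In this subsection $\theta$ is a single angle. The model for a particle is the space $\HH^3_\theta$ with metric
\[
d\tau^2+\cosh^2\tau\,(dR^2+\sinh^2R\,d\alpha^2),\qquad \tau\in\R,\quad R\ge0,\quad \alpha\in\R/\theta\Z .
\]
Let $\C_\theta$ be the flat cone of angle $\theta$, with polar coordinates $(r,\alpha)$. Put $x=(r,\alpha)\in\C_\theta$ with $r=|x|=\tanh R$, and $z=\tanh\tau/\cosh R$. Over each sector of angle at most $\pi$, $(x,z)$ are the coordinates of the Klein model, so geodesics are straight lines. A \emph{Klein chart} is either such a chart along a particle, or a chart in the Klein model of $\HH^3$ near a regular point.

Let $B$ denote the shape operator, with the sign for which boundaries of convex sets have $B\ge0$. The Gauss equation is $K=\det B-1$. For a graph $z=\varphi(x)$ in a Klein chart, a direct computation gives
\begin{equation}\label{eq:MA}
\det B=\frac{\det D^2\varphi}{\psi(x,\varphi,D\varphi)},\qquad
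\psi(x,z,q)=\left(\frac{1+|q|^2-(z-x\cdot q)^2}{1-|x|^2-z^2}\right)^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\psi\ge1$.

\subsection{Ends and collars}\label{ssc:ends}

Let $M\in\cHE_\theta$, let $\bar M=M\cup\partial_0M$, and let $t$ be the distance to $\partial_0M$. The normal rays form a surface $N\cong\Sigma$, and $M=N\times(0,\infty)$. The bending construction \cite{EM}, \cite[Section 3.7]{CS} is local, and $\lambda$ avoids the cone points, so it makes sense for all angles. A \emph{face} is a component of the complement of the support of $\lambda$. There are three local pictures along $\partial_0M$.
\begin{itemize}
\item Over a face, the metric is $dt^2+\cosh^2t\;h$.
\item Near a point of a leaf carrying no atom, $M$ is the complement of a closed convex set $P\subset\HH^3$ with non-empty interior, and $\partial P$ contains a segment of the leaf through that point.
\item A leaf with an atom $\beta>0$ is closed and isolated. Near it, $\bar M$ is a sector of angle $\pi+\beta$ around the leaf, bounded by the adjacent faces. The number $\beta$ may be arbitrarily large.
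\end{itemize}

A \emph{collar} is a manifold $\bar M=\Sigma\times[0,\infty)$ with a metric
\[
dt^2+I\big((\cosh t\,E+\sinh t\,B)\,\cdot\,,(\cosh t\,E+\sinh t\,B)\,\cdot\,\big).
\]
Here $E$ is the identity and $I$ is a metric with cone angles $\theta$. The operator $B$ is self-adjoint, positive definite, and satisfies the Gauss and Codazzi equations of $\HH^3$. We require that $B=\tanh(\tau_i)E$ near $p_i$ for some constant $\tau_i$, and that $\det B\le1+K_0$ for some $K_0\in(-1,0)$. We put $N=\Sigma$, $\partial_0M=\{t=0\}$ and $M=\{t>0\}$.

Let $\kappa(T)$ be the maximum of the determinant of the shape operator of the level set $\{t=T\}$ in a collar. A principal curvature $\mu$ of $\partial_0M$ becomes $(\mu+\tanh T)/(1+\mu\tanh T)$ on that level set. Hence
\begin{equation}\label{eq:kappa}
\kappa\text{ is continuous},\qquad \kappa(0)\le 1+K_0,\qquad \kappa(T)<1\ \text{ for all }T .
\end{equation}

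In Sections 2 to 5, $M$ is either an end or a collar. For an end we set $K_0=-1$ and $\tau_i=0$. A \emph{regular segment} is a geodesic segment in $M$ which avoids the particles. Ends and collars share two properties.
\begin{itemize}
\item[(A)] The $i$-th particle has a neighbourhood isometric to $\{R<R_0,\ \tau\ge\tau_i\}\subset\HH^3_{\theta_i}$, in which $t=\tau-\tau_i$ and the normal rays are the lines $x=\mathrm{const}$.
\item[(B)] Near a regular point $y$, in a chart along its normal ray, $t$ is at least the distance to a support plane of $\partial_0M$, with equality at $y$. In particular $(\sinh t)''\ge\sinh t$ along regular segments.
\end{itemize}

\subsection{Concave surfaces}

As in \cite[Section 2.2]{CS}, concavity means that no geodesic leaves the surface on the side of infinity and comes back to it.

\begin{definition}\label{df:body}
A \emph{convex body} is a compact neighbourhood $C$ of $\partial_0M$ in $\bar M$, equal to the closure of its interior, which contains every regular segment whose endpoints it contains. Its frontier $S=\partial C\subset M$ is a \emph{concave surface}, and the points of $S$ on the particles are its \emph{vertices}. A \emph{$K$-surface} is a concave surface which is smooth and has constant curvature $K$ away from its vertices.
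\end{definition}

\begin{lemma}\label{lm:graph}
Every convex body has the form $\{t\le w\}$ for a positive continuous function $w$ on $N$, its \emph{height}. In the chart \textup{(A)}, its frontier is the graph $z=u(x)$ of a Lipschitz function which is locally concave off $x=0$. For $0<\delta<T$, the heights with $\delta\le w\le T$ form a compact subset of $C^0(N)$, and the corresponding functions $u$ are uniformly Lipschitz near $0$.
\end{lemma}

\begin{proof}
Let $\{t\le\delta\}\subset C\subset\{t\le T\}$, and let $\nu$ be a regular normal ray. Then $C\cap\nu$ is an interval, which defines $w(\nu)$. A thin neighbourhood of the part $\delta/4\le t\le T+1$ of $\nu$ is isometric to a convex subset of $\HH^3$. In it, $C$ is convex and contains a ball of definite radius around the point of height $\delta/2$. Taking the convex hull with the point of height $w(\nu)$, we get $w(\nu')\ge w(\nu)-\varepsilon$ for $\nu'$ close to $\nu$. This estimate is uniform when $\nu$ stays away from the particles.

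In the chart (A), over a disc $|x|<\rho$, the function $u$ is locally concave off $0$ and $0\le u\le1$. If $0<|x|<\rho/2$, every non-radial line through $x$ extends for a length $\rho/2$ on both sides without meeting $0$. So $u$ is $(2/\rho)$-Lipschitz there, and it extends to $0$. This proves equicontinuity.

Finally, a uniform limit of heights defines a convex body. Indeed the endpoints of a regular segment can be moved slightly into the interior of the limit, and they then lie in almost all of the approximating bodies.
\end{proof}

Let $k>0$. We say that $S=\partial C$ has \emph{extrinsic curvature at least $k$} if every $C^2$ surface contained in $C$ and passing through a regular point of $S$ has $\det B\ge k$ at that point. When $S$ is the graph of $u$ in a Klein chart, this means that $\det D^2\varphi\ge k\psi(x,\varphi,D\varphi)$ wherever a $C^2$ function $\varphi$ touches $u$ from below. This viscosity inequality is preserved by finite intersections of bodies and by locally uniform limits of graphs. Since concave functions are twice differentiable almost everywhere, it implies
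\begin{equation}\label{eq:ae}
\det D^2u\ge k\,\psi(x,u,Du)\ge k\qquad\text{almost everywhere.}
\end{equation}

\subsection{The Monge--Amp\`ere equation in the plane}

We use the following results of Alexandrov \cite{Al} and Caffarelli \cite{Ca1,Ca2}; see also \cite{Fi}.

\begin{theorem}\label{tm:reg}
Let $u$ be a concave function on a domain of $\R^2$.
\begin{enumerate}
\item If $\det D^2u\ge c>0$ almost everywhere, then $u$ is not affine on any segment.
\item If the Monge--Amp\`ere measure of $u$ lies between two positive multiples of Lebesgue measure, then $u$ is locally $C^{1,\gamma}$ for some $\gamma>0$.
\item If $u$ is a viscosity solution of $\det D^2u=k\psi(x,u,Du)$ with $k>0$, then $u$ is real analytic. If solutions $u_j$ with constants $k_j\to k>0$ converge locally uniformly, their limit is a solution and the convergence is smooth.
\end{enumerate}
\end{theorem}

In (3) the right-hand side is locally bounded between positive constants. So (1) and (2) show that it is H\"older continuous, and Caffarelli's $C^{2,\gamma}$ estimate and elliptic regularity apply.

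\section{Concave surfaces near a particle}

In this section $\theta$ is the angle of one particle.

\subsection{Tangent cones}

A \emph{profile} is a Lipschitz function $F$ on $\R/\theta\Z$ such that $\mu_F:=-(F''+F)$ is a non-negative measure. Equivalently, $rF(\alpha)$ is locally concave on $\C_\theta\setminus\{0\}$. The Euclidean cone $z=rF(\alpha)$ has total angle
\[
L(F)=\int_0^\theta\frac{\sqrt{1+F^2+F'^2}}{1+F^2}\,d\alpha ,
\]
which is the length of the spherical curve with longitude $\alpha$ and latitude $\arctan F(\alpha)$.

Let $u$ describe a concave surface in the chart (A), and let $b=u(0)$. Since $u$ is Lipschitz and concave along rays, there is a profile $F$ such that
\begin{equation}\label{eq:profile}
u(x)=b+\sqrt{1-b^2}\;rF(\alpha)+o(r),\qquad u(x)\le b+\sqrt{1-b^2}\;rF(\alpha).
\end{equation}
The factor $\sqrt{1-b^2}$ makes $F$ the slope in an orthonormal frame at the vertex. We call $L(F)$ the \emph{angle of the vertex}. The surface is orthogonal to the particle exactly when $F=0$, and then $L(F)=\theta$.

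\begin{lemma}\label{lm:mono}
$L$ is continuous under uniform convergence of uniformly Lipschitz profiles. If $F\le G$ are profiles, then $L(F)\le L(G)$.
\end{lemma}

\begin{proof}
As for concave functions, uniform convergence of profiles implies convergence of the derivatives almost everywhere. This gives continuity. Convolution preserves profiles and their order, so we may assume that $F$ and $G$ are smooth. For $F_s=(1-s)F+sG$, integration by parts gives
\[
\frac{d}{ds}L(F_s)=\int_0^\theta\frac{-(F_s''+F_s)}{(1+F_s^2+F_s'^2)^{3/2}}\,(G-F)\,d\alpha\ge0 .\qedhere
\]
\end{proof}

When $\omega\theta\notin2\pi\Z$, the operator $d^2/d\alpha^2+\omega^2$ on $\R/\theta\Z$ has the continuous Green function
\[
\Gamma_\omega(\alpha)=\frac{\cos(\omega(\alpha-\theta/2))}{2\omega\sin(\omega\theta/2)},\qquad0\le\alpha\le\theta .
\]

\begin{lemma}\label{lm:enlarge}
Let $F$ be a profile with $L(F)<\min(\theta,2\pi)$. Then there are profiles $G$ with $G>F$ everywhere which are arbitrarily close to $F$ in the Lipschitz norm.
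\end{lemma}

\begin{proof}
\textbf{Step 1: the support of $\mu_F$, lifted to $\R$, meets every open interval of length $\pi$.}
Suppose that it misses $(0,\pi)$. If $\theta<\pi$, then $\mu_F=0$, so $F=0$ and $L(F)=\theta$, which is excluded.

Let $\theta\ge\pi$. Over $[0,\pi]$ the spherical curve is half of a great circle, so it has length $\pi$, and $F(\pi)=-F(0)$. The remaining arc has endpoints at opposite latitudes $\pm\phi$, with longitudes differing by $\theta-\pi$. If $\theta\le2\pi$, the spherical distance $d$ between them satisfies
\[
\cos d=-\sin^2\phi+\cos^2\phi\,\cos(\theta-\pi)\le\cos(\theta-\pi),
\]
so this arc has length at least $\theta-\pi$. If $\theta>2\pi$, multiplying longitudes by $\pi/(\theta-\pi)<1$ shortens the arc and makes its endpoints antipodal, so it has length at least $\pi$. In both cases $L(F)\ge\min(\theta,2\pi)$, a contradiction.

\textbf{Step 2: the perturbation.}
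By Step 1 and compactness, finitely many points $\alpha_j$ of the support cut the circle into arcs of lengths $d_j<\pi$. Choose $\omega>1$ with $\omega\theta\notin2\pi\Z$ and $\omega d_j<\pi$ for all $j$. On the $j$-th arc, with midpoint $m_j$, let
\[
f_0(\alpha)=\frac{\cos(\omega(\alpha-m_j))}{\cos(\omega d_j/2)}.
\]
Then $f_0$ is continuous, $f_0\ge1$, and $f_0''+\omega^2f_0=\sum c_j\delta_{\alpha_j}$ with all $c_j>0$.

Let $\nu_j$ be the restriction of $\mu_F$ to a small interval around $\alpha_j$, normalized to have mass $1$, and let $f=\Gamma_\omega*\sum c_j\nu_j$. This function is Lipschitz. If the intervals are small enough, $f$ is uniformly close to $f_0$, so $f>0$. Therefore
\[
f''+f\le f''+\omega^2f=\sum c_j\nu_j\le c\,\mu_F
\]
for some constant $c$. So $G=F+\varepsilon f$ is a profile for $0<\varepsilon\le1/c$.
\end{proof}

\subsection{The cone angle of a $K$-surface}

\begin{lemma}\label{lm:angle}
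At each vertex of a $K$-surface $S$, the induced metric has a cone singularity whose angle is the angle $L(F)$ of the vertex. If these angles are $\vartheta=(\vartheta_i)$, then
\begin{equation}\label{eq:GB}
\Area(S)=2\pi\chi(\Sigma,\vartheta)/K .
\end{equation}
\end{lemma}

\begin{proof}
Near a vertex $V$ the induced metric is bi-Lipschitz to that of $\C_\theta$, so it is conformally a punctured disc. An isolated singularity of a conformal metric of constant negative curvature is a cone or a cusp \cite{He}. Here $V$ is at finite distance, so it is a cone. Its angle is the limit of $2\Area(D_\varepsilon)/\varepsilon^2$, where $D_\varepsilon$ is the intrinsic disc of radius $\varepsilon$ about $V$.

By \eqref{eq:profile} and concavity along rays, $\partial_ru\to\sqrt{1-b^2}\,F(\alpha)$ uniformly as $r\to0$. Using the radial curves, we see that the intrinsic and ambient distances from $V$ have ratio tending to $1$. The rescalings of $u$ converge to the tangent cone, and their gradients converge boundedly almost everywhere. So the limit above is $L(F)$. Formula \eqref{eq:GB} is the Gauss--Bonnet formula \cite{Tr}.
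\end{proof}

\begin{lemma}\label{lm:orth}
If $\theta\le\pi$ and a $K$-surface has cone angle $\theta$ at the particle, then it is orthogonal to the particle.
\end{lemma}

\begin{proof}
Let $\theta<\pi$. Then $\Gamma_1>0$ and $F=-\Gamma_1*\mu_F$. So either $F=0$, or $F\le-c$ for some $c>0$. In the second case Lemma \ref{lm:mono} gives $L(F)\le\theta/\sqrt{1+c^2}<\theta$.

Let $\theta=\pi$. On the double cover, $u$ becomes an even concave function on a Euclidean disc, whose tangent cone at $0$ has angle $2\pi$. The angle defect of a convex cone is the area of its set of unit normals. Hence the Monge--Amp\`ere measure of $u$ has no atom at $0$, and it equals $(1+K)\psi\,dx$ on the whole disc. By Theorem \ref{tm:reg}(2), $u$ is $C^1$. Since $u$ is even, $F=0$.
\end{proof}

\subsection{Comparison at a vertex}

\begin{lemma}\label{lm:vertex}
Let $S$ have extrinsic curvature at least $k$. Let $\varphi$ be a smooth function of $|x|^2$ with $\varphi\le u$ near $0$ and $\varphi(0)=u(0)$. Then the graph of $\varphi$ has $\det B\ge k$ at $x=0$.
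\end{lemma}

\begin{proof}
We have $F\ge0$ and $\int F\,d\alpha=-\int d\mu_F\le0$, so $F=0$. Hence $u\le b$, and by concavity $Du\to0$ as $x\to0$. Write $\varphi=b-c|x|^2+O(|x|^4)$, so that $c\ge0$, and let $\psi_0=\psi(0,b,0)$. Suppose that $4c^2<k\psi_0$.

By \eqref{eq:ae}, and because the singular part of $D^2u$ is non-positive, $\Delta u\le-2\sqrt{k\psi_0}+o(1)$ off $0$ in the sense of distributions. Since $\Delta\varphi\to-4c$, we get $\Delta(u-\varphi)\le-\eta<0$ in a punctured disc. The mean $m(r)$ of $u-\varphi$ over the circle of radius $r$ is Lipschitz and satisfies $(rm')'\le-\eta r$. So $m'\le-\eta r/2$, and $m(r)<m(0)=0$. This contradicts $u\ge\varphi$.
\end{proof}

\begin{lemma}\label{lm:cap}
Let $M$ be an end and let $S$ have extrinsic curvature at least $k$. In a Klein chart in which a face lies in $\{z=0\}$, suppose that this face contains the closed disc of radius $\rho$ about $x_0$. The disc may be regular, or centred at a cone point. Then on this disc
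\[
u(x)\ge\tfrac12\sqrt k\,\big(\rho^2-|x-x_0|^2\big).
\]
\end{lemma}

\begin{proof}
Let $0<c<\sqrt k/2$. If $u-c(\rho^2-|x-x_0|^2)$ had a negative minimum, it would be attained in the open disc. Then $4c^2\ge k\psi\ge k$, by the definition of extrinsic curvature at least $k$ or by Lemma \ref{lm:vertex}. This is a contradiction.
\end{proof}

\section{The existence of $K$-surfaces}

Fix $\vartheta$ with $0<\vartheta_i\le\min(\theta_i,2\pi)$. Fix $K\in(K_0,0)$, and put $k=1+K$.

\subsection{Admissible bodies}

A convex body is \emph{$K$-admissible} if its frontier has extrinsic curvature at least $k$ and its $i$-th vertex has angle at most $\vartheta_i$ for every $i$. By Lemma \ref{lm:angle}, a $K$-surface with cone angles $\vartheta$ bounds a $K$-admissible body.

\begin{lemma}\label{lm:closed}
\begin{enumerate}
\item The intersection of two $K$-admissible bodies is $K$-admissible.
\item If $C_j$ is $K_j$-admissible, $K_j\to K$, and the heights converge uniformly to a positive function, then the limit body is $K$-admissible.
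\item Let $C$ be $K$-admissible, and let $\partial C$ be the graph of $u$ over a closed disc $D$ in a Klein chart. The disc is either regular or centred on the $i$-th particle. Let $v$ be continuous on $D$ and locally concave off the particle, with $v>u$ on $\partial D$. Suppose that its graph has extrinsic curvature at least $k$, and angle at most $\vartheta_i$ at the vertex if there is one. If $\max(u-v)$ is small enough, depending on $C$ and $D$, then removing $\{v<z\le u\}$ from $C$ leaves a $K$-admissible body.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The profile of the intersection at a vertex is one of the two profiles, or their minimum. So Lemma \ref{lm:mono} applies.

(2) Only the angles need to be checked. At a given particle the profiles $F_j$ are uniformly Lipschitz, so a subsequence converges to a profile $F_\infty$ with $L(F_\infty)\le\vartheta_i$. Passing to the limit in the inequality of \eqref{eq:profile} shows that the profile $F$ of the limit satisfies $F\le F_\infty$. So $L(F)\le\vartheta_i$.

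(3) The removed set is relatively compact in the chart and stays away from $\partial_0M$. A regular segment with endpoints in the new body lies in $C$. Along any maximal piece of it in the removed set, $z-v$ would be convex, positive, and zero at both ends. This is impossible, so the new body is convex. The other conditions hold as in (1).
\end{proof}

\subsection{Barriers}

\begin{lemma}\label{lm:upper}
There is a $K$-admissible body. If $\vartheta=\theta$, then $\{t\le T\}$ is $K$-admissible when $\tanh^2T\ge k$.
\end{lemma}

\begin{proof}
By (B), $\{t\le T\}$ is a convex body whose frontier has extrinsic curvature at least $\tanh^2T$. By (A), this frontier is orthogonal to the particles. This proves the second statement.

For general $\vartheta$, use Fermi coordinates about the axis of $\HH^3_{\theta_i}$, in which the metric is $\cosh^2\varrho\,ds^2+d\varrho^2+\sinh^2\varrho\,d\alpha^2$. Let $a=\vartheta_i/\theta_i\le1$ and $m=\sqrt{-K}<1$. Rotate about the axis the curve, with arclength $l\ge0$, given by
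\[
\sinh\varrho=\frac am\sinh(ml),\qquad s'=-\frac{\sqrt{1-\varrho'^2}}{\cosh\varrho}.
\]
This is possible because $\varrho'^2=(a^2+m^2\sinh^2\varrho)/\cosh^2\varrho<1$ for $\varrho>0$. The induced metric is $dl^2+(a/m)^2\sinh^2(ml)\,d\alpha^2$, which has curvature $K$ and cone angle $\vartheta_i$. The surface is a graph $s=s(\varrho)$, and it is strictly convex off the axis, with convex side $\{s\le s(\varrho)\}$.

Since $s'$ is integrable, the region $U_i=\{s>s(\varrho)\}$ lies in a half-space $\{s>\mathrm{const}\}$. After a translation along the axis, its closure lies in the chart (A) and avoids $\partial_0M$. A regular segment with endpoints outside $U_i$ cannot enter $U_i$. Otherwise, at a maximum of $s-s(\varrho)$, it would be tangent to a translate of $\partial U_i$ from the convex side. So $\{t\le T\}\setminus\bigcup U_i$ is $K$-admissible for large $T$.
\end{proof}

\begin{lemma}\label{lm:lower}
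There is $\delta>0$ such that every $K$-admissible body contains $\{t\le\delta\}$. In a collar, one can choose $\delta=\delta(K)$ tending to infinity as $K\to0$.
\end{lemma}

\begin{proof}
Let $M$ be a collar, and let $T$ be the minimal height of an admissible body. The level set $\{t=T\}$ touches its frontier from inside. So $\kappa(T)\ge k$, by Lemma \ref{lm:vertex} if the contact is at a vertex. Both statements now follow from \eqref{eq:kappa}.

Let $M$ be an end. If the lemma fails, there is a decreasing sequence of admissible bodies $C_j$ whose minimal heights tend to $0$. Let $C=\bigcap C_j$. To get a contradiction, it suffices to show that $C$ is a neighbourhood in $\bar M$ of every $y\in\partial_0M$.

\textbf{Case 1: $y$ lies in a face.} This follows from Lemma \ref{lm:cap}.

\textbf{Case 2: $y$ lies on a leaf with no atom.} In a small ball about $y$, the sets $P\cup C_j$ are convex and decrease to $P\cup C$, which has non-empty interior. Suppose that $y\in\partial(P\cup C)$. Near $y$, this boundary is the graph of a concave function $u$ which is a uniform limit of graphs contained in $\partial C_j$. So $u$ satisfies \eqref{eq:ae}. The convex set $P\cup C$ contains a segment having $y$ as an interior point, so this segment lies in the boundary. This contradicts Theorem \ref{tm:reg}(1).

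\textbf{Case 3: $y$ lies on a leaf $\ell$ with an atom $\beta$.} Work in a small ball about $y$, which is a sector around $\ell$ with angular coordinate $\phi\in[0,\pi+\beta]$. The set $C$ contains $\ell$, and it is convex in each subsector of angle less than $\pi$. Let $\Phi$ be the set of angles of the points of $C\setminus\ell$ in this ball. If $\phi,\phi'\in\Phi$ and $0<\phi'-\phi<\pi$, then taking convex hulls with $\ell$ shows that $C$ contains a neighbourhood of $y$ in the subsector $[\phi,\phi']$. It therefore suffices to prove that $\Phi=[0,\pi+\beta]$.

By Case 1, $\Phi$ contains neighbourhoods of both endpoints. Suppose that its complement is non-empty, with infimum $\phi_1$. Then $\Phi$ contains $[0,\phi_1)$. By the previous paragraph it misses $(\phi_1,\phi_1+\pi/2)$, and in particular $\phi_1+\pi/2\le\pi+\beta$. Pick $\phi_0\in(0,\phi_1)$ with $\phi_1-\phi_0<\pi/4$, and put $c=\tan(\phi_1-\phi_0)$.

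Take a Klein chart centred at $y$ in which $\ell$ is the $x_1$-axis, the half-plane $\phi=\phi_0$ is $\{z=0,\ x_2\ge0\}$, and $\phi$ increases with $z$. Over a small half-disc in $\{x_2\ge0\}$, the set $C\cap\{z\ge0\}$ is $\{0\le z\le u(x)\}$. Here $u$ is concave, and $0<u\le cx_2$ for $x_2>0$. On $\{x_2>0\}$ its graph is a limit of pieces of the $\partial C_j$, so \eqref{eq:ae} holds. The function $g=u-cx_2$ is concave, non-positive, and zero on $\{x_2=0\}$, so it is non-increasing in $x_2$. Hence $g(x_1,|x_2|)$ is concave on a full disc. It satisfies $\det D^2\ge k$ almost everywhere and vanishes on a diameter. This again contradicts Theorem \ref{tm:reg}(1).
\end{proof}

\subsection{The smallest admissible body}

\begin{proposition}\label{pr:exist}
There is a smallest $K$-admissible body $C_K$. Its frontier $S_K$ is a $K$-surface with cone angles $\vartheta$.
\end{proposition}

\begin{proof}
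By Lemmas \ref{lm:upper}, \ref{lm:lower}, \ref{lm:graph} and \ref{lm:closed}(2), the heights of the admissible bodies contained in a given one form a non-empty compact set. By Lemma \ref{lm:closed}(1), this set has a least element $w_K$, and the corresponding body $C_K$ lies in every admissible body.

\textbf{Step 1: regular points.} Let $S_K$ be the graph of $u$ in a Klein chart. Suppose that a $C^2$ function $\varphi$ touches $u$ from above at $x_0$, with $D^2\varphi<0$ and $\det D^2\varphi>k\psi(x,\varphi,D\varphi)$ at $x_0$. Put
\[
v=\varphi+\eta|x-x_0|^2-\varepsilon .
\]
For $\eta$ small, on a small disc about $x_0$, and for $\varepsilon$ small enough, $v$ satisfies the hypotheses of Lemma \ref{lm:closed}(3). Since $v(x_0)<u(x_0)$, this contradicts minimality. So $u$ is a viscosity solution of $\det D^2u=k\psi$. By Theorem \ref{tm:reg}(3) and \eqref{eq:MA}, $S_K$ is a $K$-surface.

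\textbf{Step 2: vertices.} Suppose that the profile $F$ at the $i$-th vertex has $L(F)<\vartheta_i$. Since $\vartheta_i\le\min(\theta_i,2\pi)$, Lemmas \ref{lm:enlarge} and \ref{lm:mono} give a profile $G>F$ with $L(G)<\vartheta_i$. Let $b=u(0)$. Choose $\eta>0$ such that $\sqrt{1-b'^2}\,G\ge\sqrt{1-b^2}\,F+\eta$ for all $b'$ close to $b$. For $b'<b$ and $\Lambda$ large, let
\[
v=b'+\sqrt{1-b'^2}\;rG(\alpha)-\Lambda r^2\qquad\text{on }D=\{r\le\eta/(2\Lambda)\}.
\]
The Lipschitz constant of $v$ is bounded independently of $\Lambda$, and $v+\Lambda r^2$ is locally concave off $0$. So any function touching $v$ from below off $0$ has Hessian determinant at least $4\Lambda^2$. We fix $\Lambda$ so large that the graph of $v$ has extrinsic curvature at least $k$. Its vertex has angle $L(G)$.

By \eqref{eq:profile}, $v-u\ge b'-b+\eta r/2$ on $D$. For $b'$ close enough to $b$, Lemma \ref{lm:closed}(3) applies. Since $v(0)<u(0)$, this contradicts minimality. So $L(F)=\vartheta_i$, and Lemma \ref{lm:angle} completes the proof.
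\end{proof}

\section{Uniqueness and the foliation}

\subsection{Comparison of areas}

In the presence of particles of angle less than $2\pi$, the nearest point projection onto a convex body need not decrease lengths. We compare areas by counting geodesics instead, as in the formulas of Crofton and Santal\'o \cite{Sa}.

\begin{lemma}\label{lm:area}
Let $C\subset C'$ be convex bodies whose frontiers $S,S'$ are smooth with $\det B>0$ away from the vertices. Then $\Area(S)\le\Area(S')$, with equality only if $C=C'$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of unit vectors based at regular points of $S$ and pointing strictly out of $C$. Give it the measure $\langle\xi,\mathbf n\rangle\,dA\,d\xi$, where $\mathbf n$ is the outer normal. Its total mass is $\pi\Area(S)$. Define $\mathcal V'$ similarly.

At each point, the directions of the geodesics which run into a particle lie in a countable union of arcs. So for almost every $\xi\in\mathcal V$ the geodesic with initial vector $\xi$ avoids the particles. It never returns to $C$, by convexity. Along it $\sinh t$ has a positive lower bound and $(\sinh t)''\ge\sinh t$, so $t$ is unbounded. Hence the geodesic leaves $C'$. Since $S'$ is strictly convex, it does so for the first time with a tangent vector $\xi'\in\mathcal V'$.

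The map $\xi\mapsto\xi'$ is injective, since $\xi$ is recovered by following the geodesic backwards until it first meets $C$. It preserves the measures, by the invariance of the Liouville measure under the geodesic flow. This proves the inequality.

If $C\ne C'$, pick a regular point of $S'$ outside $C$. The short chords of $S'$ near this point avoid $C$. Their exit vectors form a set of positive measure outside the image of the map, so the inequality is strict.
\end{proof}

\begin{proposition}\label{pr:fol}
For each $K\in(K_0,0)$, $S_K$ is the only $K$-surface with cone angles $\vartheta$. The height $w_K(\nu)$ is continuous in $(\nu,K)$ and strictly increasing in $K$.
\end{proposition}

\begin{proof}
\textbf{Uniqueness.} Another such surface bounds a $K$-admissible body, which contains $C_K$. The two surfaces have the same area by \eqref{eq:GB}, so they coincide by Lemma \ref{lm:area}.

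\textbf{Monotonicity.} Let $K<K'$. Then $C_{K'}$ is $K$-admissible, so $C_K\subset C_{K'}$. At a common regular point of $S_K$ and $S_{K'}$, comparing shape operators would give $K\ge K'$. So there is no such point.

Suppose that the two surfaces share a vertex. Write them as graphs $u\le u'$ over a disc $D$ in the chart (A), with $u(0)=u'(0)=b$. For $b'<b$ put
\[
v=b'+\sqrt{\frac{1-b'^2}{1-b^2}}\;(u'-b).
\]
This function has the same profile as $u'$. As $b'\to b$, it tends to $u'$, which exceeds $u$ on $\partial D$. Since $Du'$ is bounded, \eqref{eq:MA} shows that its graph has $\det B\to1+K'>1+K$ uniformly on $D\setminus\{0\}$. So Lemma \ref{lm:closed}(3) applies to $C_K$ for $b'$ close to $b$, and contradicts minimality. Hence $w_K<w_{K'}$ everywhere.

\textbf{Continuity.} Let $K_j\to K\in(K_0,0)$. By monotonicity and Lemma \ref{lm:graph}, a subsequence of $(w_{K_j})$ converges uniformly to the height of a convex body $C'$. This body is $K$-admissible by Lemma \ref{lm:closed}(2), so $C_K\subset C'$. Its frontier is smooth with $\det B=k$ off the vertices, by Theorem \ref{tm:reg}(3).

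In Klein charts, including those at the particles, the gradients converge boundedly almost everywhere. So $\Area(\partial C')=\lim\Area(S_{K_j})$, which equals $\Area(S_K)$ by \eqref{eq:GB}. Lemma \ref{lm:area} gives $C'=C_K$. Thus $w_{K_j}\to w_K$ uniformly.
\end{proof}

\subsection{Collars at infinity}

A \emph{complex projective structure with cone singularities} of angles $\theta$ is a complex projective structure on $\Sigma_{\mathfrak p}$ together with, for each $i$, a projective chart $\zeta$ from a neighbourhood of $p_i$ onto $\{|\zeta|<1\}\subset\C_{\theta_i}$. The boundary at infinity of an end or a collar carries such a structure, the charts $\zeta$ being given by (A).

\begin{lemma}\label{lm:collar}
Every complex projective structure $\sigma$ with cone singularities of angles $\theta$ is the boundary at infinity of a collar. If $\sigma$ is the boundary at infinity of an end $M$, the collar can be chosen to be a closed neighbourhood of infinity in $M$.
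\end{lemma}

\begin{proof}
Choose $\theta_i'>\theta_i$ with $\chi(\Sigma,\theta')<0$. Take the hyperbolic metric with cone angles $\theta'$ in the conformal class of $\sigma$. Near $p_i$ it is $e^{2f}|d\zeta|^2$, where $f$ is strictly subharmonic off $0$ and tends to $-\infty$ at $0$. On $\{|\zeta|\le1/2\}$, replace $f$ by a regularized maximum of $f$ and $-A-\log(1-|\zeta|^2)$. Here $A$ is so large that $f$ is unchanged near $|\zeta|=1/2$. We obtain a smooth conformal metric $g$ on $\Sigma_{\mathfrak p}$ with curvature $K_g<0$. Near $p_i$, it is a constant multiple of the Poincar\'e metric of $\{|\zeta|<1\}$.

Consider the equidistant family of Epstein surfaces defined by $\sigma$ and the metrics $e^{2s}g$; see \cite{Ep}, \cite[Section 5]{KS2}. There is a self-adjoint operator $B^*$ with $\tr B^*=-K_g$ such that their induced metrics and shape operators are
\[
I_s=\tfrac12\,g\big((e^sE+e^{-s}B^*)\,\cdot\,,(e^sE+e^{-s}B^*)\,\cdot\,\big),\qquad
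B_s=(e^sE+e^{-s}B^*)^{-1}(e^sE-e^{-s}B^*).
\]
Near $p_i$ these surfaces are equidistant from a plane orthogonal to the axis of $\HH^3_{\theta_i}$, and $B^*$ is a constant multiple of $E$. So $B^*$ is bounded. For $s_0$ large, $B_{s_0}$ is positive definite and
\[
\det B_{s_0}-1=\frac{2K_g}{\det(e^{s_0}E+e^{-s_0}B^*)}
\]
is bounded above by a negative constant. The surfaces with $s\ge s_0$ therefore form a collar, whose boundary at infinity is $\sigma$.

If $\sigma$ comes from an end $M$, each point at infinity has a neighbourhood in $M$ isometric to a half-space of $\HH^3$ or of some $\HH^3_{\theta_i}$. For $s_0$ large, the Epstein maps into these half-spaces glue to a local isometry from the collar to $M$. It extends to the identity at infinity and is a homeomorphism near each ideal point. By compactness of $\Sigma$, it is an embedding onto a neighbourhood of infinity once $s_0$ is large enough.
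\end{proof}

\subsection{Proofs of the foliation theorems}

\begin{proof}[Proof of Theorem \ref{tm:projective}]
Take the collar of Lemma \ref{lm:collar}. Existence and uniqueness are Propositions \ref{pr:exist} and \ref{pr:fol}. By Lemma \ref{lm:lower}, $\min w_K\to\infty$ as $K\to0$. So $(\nu,K)\mapsto(\nu,w_K(\nu))$ is a continuous bijection from $N\times(K_0,0)$ onto the complement of the compact set $\bigcap_KC_K$. By invariance of domain it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:general}]
Existence and uniqueness are again Propositions \ref{pr:exist} and \ref{pr:fol}. Let $M'\subset M$ be the collar of Lemma \ref{lm:collar}. For $K$ close to $0$, $M'$ contains a $K$-surface $S'$ with cone angles $\vartheta$. A regular segment of $M$ cannot leave $S'$ on the side of infinity and return to it, since this would take place in $M'$. So $S'$ is concave in $M$, and $S'=S_K$ by uniqueness.

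Hence $S_K$ leaves every compact set as $K\to0$. As in the previous proof, the $S_K$ foliate the complement of $\bigcap_KC_K$. If $\vartheta=\theta$, Lemma \ref{lm:upper} gives $\tanh^2w_K\le1+K$, so $\bigcap_KC_K=\partial_0M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Apply Theorem \ref{tm:general} with $\vartheta=\theta$, and Lemma \ref{lm:orth}.
\end{proof}

The analyticity of the leaves, and their continuity in the $C^\infty$ topology away from the particles, follow from Theorem \ref{tm:reg}(3).

\section{Sharpness of the bounds on the angles}

When $\theta_0>\pi$, a bending line can pass arbitrarily close to the particle. We show that a $K$-surface of the kind excluded by Theorem \ref{tm:sharp} would then have too much area.

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
\textbf{Step 1: the ends.}
Fix an integer $m$ with $(4m-1)\pi>\theta_0-\pi$. For small $\varepsilon>0$, take the regular hyperbolic $(4m+1)$-gon with angle sum $\theta_0-\pi+2\varepsilon$, and let $l$ be its side length. Identify $4m$ consecutive sides in the usual commutator pattern. This gives a surface of genus $m$ bounded by a geodesic loop with a single corner $p$, of angle $\theta_0-\pi+2\varepsilon$.

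Take the Saccheri quadrilateral with summit of length $l$ and summit angles $\pi/2-\varepsilon$. Its legs have length $d$, where $\tanh d\,\tanh(l/2)=\sin\varepsilon$. Glue the legs together, and glue the summit to the loop, corner to corner. The base becomes a closed geodesic $\gamma$. Attach along $\gamma$ a one-holed torus with geodesic boundary, chosen so as to converge as $\varepsilon\to0$.

We get a hyperbolic metric $h$ on a closed surface $\Sigma$ of genus $m+1$, with a single cone point $p$, of angle $\theta_0$. The simple closed geodesic $\gamma$ is at distance $d$ from $p$, and $d\to0$ as $\varepsilon\to0$. Since the pieces converge, there is $R_0>0$, independent of $\varepsilon$, such that the ball of radius $R_0$ about $p$ is a standard cone disc meeting $\gamma$ in a single segment. Let $M$ be the end obtained by bending along $\gamma$ with angle $\beta=\pi/4$.

Let $k=1+K$. Suppose that $S=\partial C$ is a $K$-surface in $M$ such that either
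\begin{itemize}
\item[(a)] $S$ is orthogonal to the particle, or
\item[(b)] $\theta_0>2\pi$ and $S$ has cone angle $\theta_0$.
\end{itemize}
In both cases $S$ has cone angle $\theta_0$, by Lemma \ref{lm:angle}. Below, $c_1,c_2,\dots$ are positive constants independent of $k$ and $\varepsilon$.

\textbf{Step 2: an upper bound over $\gamma$.}
Let $A=-2\pi\chi(\Sigma,\theta_0)$ be the area of $h$. By \eqref{eq:GB}, $\Area(S)=A/(1-k)$. The part of $S$ over the faces has area at least $A$. The normal rays issuing from $\gamma$ fill a region with metric $dt^2+\cosh^2t\,ds^2+\sinh^2t\,d\phi^2$, where $(s,\phi)\in\gamma\times[0,\beta]$. The part of $S$ in this region has area at least $\iint\cosh w\sinh w\,ds\,d\phi$, where $w$ is the height of $C$. Therefore
\begin{equation}\label{eq:upper}
\iint_{\gamma\times[0,\beta]}w\,ds\,d\phi\le\frac{Ak}{1-k}.
\end{equation}

\textbf{Step 3: the vertex is high.}
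Use the Klein chart along the particle, with $\alpha=0$ pointing to the point $O$ of $\gamma$ nearest to $p$. In the cone disc, $\gamma$ lies in $\{|\alpha|<\pi/2\}$. So the sector
\[
Q=\{r<\tanh R_0,\ \pi/2\le\alpha\le\theta_0-\pi/2\}
\]
lies in a face. Over $Q$, $S$ is the graph of a function $u$ which is locally concave off $0$. Let $x_\alpha$ be the point with polar coordinates $(\frac12\tanh R_0,\alpha)$. For each fixed $\alpha\in(\pi/2,\theta_0-\pi/2)$, Lemma \ref{lm:cap} bounds $u(x_\alpha)$ below by a constant times $\sqrt k$.

In case (a), take $\alpha=\theta_0/2$. Since $F=0$, \eqref{eq:profile} gives $u(0)\ge u(x_\alpha)$. In case (b), both angles $\alpha_\pm=(\theta_0\pm\pi)/2$ lie in $(\pi/2,\theta_0-\pi/2)$. The function $u$ is concave on the half-disc between them, so $2u(0)\ge u(x_{\alpha_+})+u(x_{\alpha_-})$. In both cases
\[
u(0)\ge c_1\sqrt k .
\]

\textbf{Step 4: a lower bound over $\gamma$.}
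Now use a Klein chart centred at $O$, with coordinates $(x_1,x_2,z)$. We arrange that $\gamma$ is the $x_2$-axis, that $p=(-\delta,0,0)$ with $\delta=\tanh d$, and that the face on the other side of $\gamma$ leaves it in the direction $(\cos\beta,0,-\sin\beta)$. There is $\rho>0$, independent of $\varepsilon$, such that the part of the Euclidean ball of radius $\rho$ lying in $\{x_1\ge-\delta\}$ and above the two faces embeds isometrically in $\bar M$.

By Step 3 we can choose $c_2\le\rho/2$ such that, with $b=c_2\sqrt k$, the point $V=(-\delta,0,b)$ of the particle lies in the interior of $C$. Take $\varepsilon$ so small that $\delta\le b/2$. Let $W=b(\cos\beta,0,-\sin\beta)\in\partial_0M$. The tetrahedron with vertices $V$, $W$ and $(0,\pm\rho/2,0)$ lies in the embedded region, and it meets the particle only at $V$. Its vertices are interior points of $C$ in $\bar M$, so it is contained in $C$.

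The triangle $OVW$ has $|OV|\ge|OW|=b$, and its angle at $O$ is at most $\pi/6+\pi/2+\beta=11\pi/12$. So it contains the circular sector of radius $b\cos(11\pi/24)$ between the directions of $V$ and $W$. The section of the tetrahedron by a plane $x_2=\mathrm{const}$ with $|x_2|\le\rho/4$ contains the parallel sector of half that radius. These sectors contain all the directions normal to $\partial_0M$ along $\gamma$. Hyperbolic lengths in the Klein model are at least Euclidean lengths, so
\[
\iint_{\gamma\times[0,\beta]}w\,ds\,d\phi\ge c_3\sqrt k .
\]
This contradicts \eqref{eq:upper} if $k$ is small enough. Fixing such a $k$, and then $\varepsilon$ as above, gives the required $K$ and $M$.
\end{proof}

\end{document}
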